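\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\C{\mathbb{C}}
\newcommand\yd{\mathcal{YD}}
\newcommand\ext{\mathrm{Ext}}
\newcommand\cd{\mathrm{cd}}
\newcommand\cdgs{\mathrm{cd}_{\mathrm{GS}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}

\title{A direct computation of the cohomological dimensions \\
of universal cosovereign Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Bichon's theorem on the cohomological
dimensions of the universal cosovereign Hopf algebras $H(F)$. The Hochschild
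dimension is shown to be $3$ for every invertible matrix $F$ of size at least
$2$, and the Gerstenhaber-Schack dimension to be $3$ for generic $F$. Both
statements come from one explicit resolution of the counit, whose exactness
rests on a comparison of leading words.
\end{abstract}

\maketitle

\section{Introduction}

The Hochschild cohomological dimension $\cd(H)$ of an algebra $H$ is the
supremum of the degrees in which some bimodule has non-zero Hochschild
cohomology. For a Hopf algebra it can be read off the trivial module
\cite[Proposition 2.2]{bi16}. It then has a companion $\cdgs(H)$, coming from
Gerstenhaber-Schack cohomology \cite{gs,tai}, in which Yetter-Drinfeld modules
take the place of modules:
\begin{equation}\label{eq:cd}
\begin{aligned}
\cd(H)&=\sup\{k : \ext^k_H(\C,M)\neq 0 \text{ for some right $H$-module } M\},\\
\cdgs(H)&=\sup\{k : \ext^k_{\yd_H^H}(\C,M)\neq 0 \text{ for some } M\in\yd_H^H\}.
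\end{aligned}
\end{equation}

This paper is about the universal cosovereign Hopf algebras $H(F)$ of
\cite{bi01}, a family that contains the coordinate algebras of the free unitary
quantum groups. Bichon \cite[Theorem 2.1]{bi18} proved that $\cd(H(F))=3$ when
$F$ is an asymmetry, and that $\cdgs(H(F))=3$ when $F$ is generic. His proof
starts from the dimensions of the Hopf algebra $\mathcal B(E)$ of a bilinear
form, known through the resolution of \cite{cht,bi13}. These are carried to the
free product $\mathcal B(E)*\mathcal B(E)$, then to a graded twisting of it, and
finally along an equivalence of tensor categories. Each step needs its own
transfer theorem.

The equality $\cd(H(F))=3$ was extended to all generic $F$ in
\cite[Theorem 8.1]{bi22}. Baraquin, Franz, Gerhold, Kula and Tobolski
\cite{bfgkt}, whose work is the closest to ours, then found a free
Yetter-Drinfeld resolution of length $3$ for generic $F$, and noted that
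normalizability suffices for their free resolution, thanks to \cite{bi24}. They
too start from the resolution for $\mathcal B(E)$, which they transport through a
glued free product and Hopf bi-Galois objects. For $F=I_n$, Mang \cite{man}
avoided $\mathcal B(E)$ by solving the recursion for the Anick resolution, which
is infinite.

Our aim is to show that one can work in $H(F)$ alone. We write down a complex of
length $3$ and check its exactness by hand. The only step that is not formal is
the computation of one kernel. An element of this kernel is a pair of matrices
whose degree does not grow under multiplication by a matrix of generators, or by
its transpose. This determines the first two letters of its leading word, and an
induction finishes the computation. Neither a resolution for another algebra nor
a transfer theorem is needed, and $F$ is arbitrary. Besides \eqref{eq:cd}, we
quote two results: Bergman's diamond lemma and, for the statement on $\cdgs$
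only, the cosemisimplicity of $H(F)$ for generic $F$, on which \cite{bi18} relies
as well.

Several ideas are borrowed. The diamond lemma was applied to $H(F)$ in
\cite{bi07,chi}, and to $H(I_n)$ in \cite{man}. Finding syzygies by induction on
leading words is the usual method of Gr\"obner basis theory, as in \cite{ani},
and Lemma \ref{lemm:low} is an instance of Fox calculus \cite{fox}. Free
Yetter-Drinfeld resolutions were introduced in \cite{bi13}, and the character
that gives our lower bound already detects third cohomology in \cite{bfgkt}. Our
contribution is the direct proof of exactness.

Section \ref{sec:hf} contains the definition of $H(F)$ and the statement of the
theorem, and Section \ref{sec:yd} the little that we need about Yetter-Drinfeld
modules. A basis of $H(F)$ is obtained in Section \ref{sec:basis}. In Section
\ref{sec:res} we construct the resolution and deduce the theorem.

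\medskip

\textbf{Notations and conventions.}
The base field is $\C$. Modules and comodules are right ones, coactions are
denoted by $\rho$, and Sweedler's notation is used. We write $I$ for the identity
matrix and $e_{ij}$ for the matrix units. The space $M_n(H)$ is regarded as the
free right $H$-module on the $e_{ij}$. Transposition, left multiplication by a
matrix over $H$, and right multiplication by a scalar matrix are $H$-linear. The
rule $(XY)^t=Y^tX^t$ is used only when one of the factors is a scalar matrix,
that is, has complex entries.

\section{The Hopf algebras $H(F)$}\label{sec:hf}

Throughout, $n\geq 2$, $F\in{\rm GL}_n(\C)$ and $G=F^{-1}$. The algebra $H(F)$
has as generators the entries of two $n\times n$ matrices $u$ and $v$, and as
relations
\begin{equation}\label{eq:rel}
uv^t=I,\qquad v^tu=I,\qquad u^tGv=G,\qquad vFu^t=F.
\end{equation}
It is a Hopf algebra, with $\Delta(x_{ij})=\sum_k x_{ik}\otimes x_{kj}$ and
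$\varepsilon(x_{ij})=\delta_{ij}$ for $x\in\{u,v\}$, and with $S(u)=v^t$,
$S(v)=Fu^tG$.

One calls $F$

$\bullet$ an asymmetry when it has the form $E^tE^{-1}$;

$\bullet$ normalizable when $\tr(F)$ and $\tr(G)$ are both zero or both non-zero;

$\bullet$ generic when it is normalizable and no root of
$q^2-\sqrt{\tr(F)\tr(G)}\,q+1$ is a root of unity of order $\geq 3$.

By \cite[Theorem 1.1]{bi07}, the generic matrices are exactly those for which
$H(F)$ is cosemisimple. Here is the result to be proved. It is
\cite[Theorem 2.1]{bi18}, without the assumption made there in (1) that $F$ is an
asymmetry.

\begin{theorem}\label{thm:main}
For $n\geq 2$ and $F\in{\rm GL}_n(\C)$, the following hold.
\begin{enumerate}
\item $\cd(H(F))=3$.
\item $\cdgs(H(F))=3$, provided that $F$ is generic.
\end{enumerate}
\end{theorem}

For $P\in{\rm GL}_n(\C)$, conjugating $u^t$ and $v$ by $P$ gives a Hopf algebra
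isomorphism $H(PFP^{-1})\simeq H(F)$. We may therefore take $F$ lower triangular,
and we assume from now on that
\begin{equation}\label{eq:row}
\text{the first row of $F$ is } (\lambda,0,\ldots,0).
\end{equation}
The first row of $F^k$ is then $(\lambda^k,0,\ldots,0)$ for all $k\in\mathbb Z$.

\section{Free Yetter-Drinfeld modules}\label{sec:yd}

Let $H$ be a Hopf algebra. An object of $\yd_H^H$ is a module and comodule $M$
such that
\begin{equation}\label{eq:yd}
\rho(mh)=m_{(0)}h_{(2)}\otimes S(h_{(1)})m_{(1)}h_{(3)}
\qquad (m\in M,\ h\in H),
\end{equation}
and morphisms preserve both structures. If $W$ is a comodule, formula
\eqref{eq:yd} for $m\in W$ extends its coaction to the free module $W\otimes H$.
The result is the free Yetter-Drinfeld module $W\boxtimes H$ of \cite{bi13}.

By \eqref{eq:yd}, an $H$-linear map from $W\boxtimes H$ to $M\in\yd_H^H$ is
colinear as soon as its restriction to $W$ is. Hence
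$\Hom_{\yd_H^H}(W\boxtimes H,M)$ is the space of colinear maps $W\to M$. When $H$
is cosemisimple this is an exact functor of $M$, so $W\boxtimes H$ is projective
in $\yd_H^H$.

\section{Reduced words}\label{sec:basis}

From here on $H=H(F)$. Let $T$ be the free algebra on the letters $u_{ij}$,
$v_{ij}$. Then $H$ is the quotient of $T$ by the entries of the matrices
$$A=uv^t-I,\qquad B=v^tu-I,\qquad C=u^tGv-G,\qquad D=vFu^t-F.$$
Put $u_{ij}>u_{kl}$ if $i<k$, or if $i=k$ and $j>l$. Order the $v_{ij}$ in the
opposite way, and below all the $u_{kl}$. Thus $u_{1n}$ is the largest entry of
$u$, and $v_{n1}$ the largest entry of $v$. Words are compared by length, then
lexicographically from the left. This is a well-ordering compatible with
multiplication. The leading word of a non-zero element of $T$ is the largest word
occurring in it.

By \eqref{eq:row}, the leading words of $A_{ij}$, $B_{ij}$, $C_{ij}$, $D_{ij}$
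are respectively
\begin{equation}\label{eq:forb}
u_{in}v_{jn},\qquad v_{ni}u_{nj},\qquad u_{1i}v_{1j},\qquad v_{i1}u_{j1}.
\end{equation}
A word is \emph{reduced} if it has none of these as a subword. The next result is
a variant of the bases in \cite{bi07,chi}; we include a proof.

\begin{proposition}\label{prop:basis}
The reduced words form a basis of $H$.
\end{proposition}

\begin{proof}
We recall the diamond lemma \cite[Theorem 1.2]{ber} for relations of degree two,
scaled to have leading coefficient $1$. An ambiguity is a common leading word $m$
of two distinct relations $r$ and $r'$, or of two products $rx$ and $yr'$, where
$r,r'$ are relations and $x,y$ are letters. Suppose that, for each ambiguity, the
difference $r-r'$, respectively $rx-yr'$, is a linear combination of products
$ar''b$ ($a,b$ words, $r''$ a relation) with leading words smaller than $m$. Then
the reduced words form a basis of the quotient.

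Since $n\neq 1$, the ambiguities of \eqref{eq:forb} are those in the first column
below. The identities in the second column hold in $T$. The first four are
entries of $Au=uB$, $Bv^t=v^tA$, $CFu^t=u^tGD$ and $DGv=vFC$, and the last two
are seen by expanding. Summation is over $k$, and over $l$ where it appears.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|ll}
m & \text{identity} & \multicolumn{2}{l}{\text{leading words (left, right)}}\\
\hline
u_{in}v_{nn}u_{nj} & \sum A_{ik}u_{kj}=\sum u_{ik}B_{kj}
 & u_{in}v_{kn}u_{kj} & u_{ik}v_{nk}u_{nj}\\
v_{ni}u_{nn}v_{jn} & \sum B_{ik}v_{jk}=\sum v_{ki}A_{kj}
 & v_{ni}u_{nk}v_{jk} & v_{ki}u_{kn}v_{jn}\\
u_{1i}v_{11}u_{j1} & \sum C_{ik}F_{kl}u_{jl}=\sum u_{ki}G_{kl}D_{lj}
 & u_{1i}v_{1k}u_{jl} & u_{ki}v_{l1}u_{j1}\\
v_{i1}u_{11}v_{1j} & \sum D_{ik}G_{kl}v_{lj}=\sum v_{ik}F_{kl}C_{lj}
 & v_{i1}u_{k1}v_{lj} & v_{ik}u_{1l}v_{1j}\\
u_{1n}v_{1n} & \sum G_{kl}A_{kl}=\sum C_{kk}
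 & u_{kn}v_{ln} & u_{1k}v_{1k}\\
v_{n1}u_{n1} & \sum F_{kl}B_{kl}=\sum D_{kk}
 & v_{nk}u_{nl} & v_{k1}u_{k1}
\end{array}
$$
The last column gives the leading words of the summands. In each single sum the
largest one occurs at $k=n$. In each double sum it occurs at $k=1$, which forces
$l=1$ by \eqref{eq:row}. So each side has exactly one summand with leading word
$m$, the others having smaller leading words, and the coefficient of $m$ is the
same on both sides. Moving these two summands to one side and all the others to
the other side gives the required expression.
\end{proof}

The degree of an element of $H$ is the maximal length of a word in its expansion
in this basis. The expansion of a non-reduced word involves only smaller words.
Hence, if the leading word of $t\in T$ is reduced, it survives in the expansion
of the image of $t$ in $H$. In particular:
\begin{equation}\label{eq:drop}
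\text{if the degree of $t\in T$ drops in $H$, then the leading word of $t$ is
not reduced.}
\end{equation}

\section{A resolution of the counit}\label{sec:res}

Consider the $H$-linear maps $\alpha,\beta: M_n(H)\to M_n(H)$ given by
$$\alpha(X)=uX^t,\qquad \beta(X)=(Fu^tXG)^t.$$

\begin{theorem}\label{thm:res}
The sequence
\begin{equation}\label{eq:res}
0\longrightarrow H\oplus H\overset{d_3}\longrightarrow M_n(H)
\overset{d_2}\longrightarrow M_n(H)\overset{d_1}\longrightarrow H
\overset{\varepsilon}\longrightarrow\C\longrightarrow 0,
\end{equation}
where
$$d_3(a,b)=Fa+Gvb,\qquad d_2=\alpha-\beta,\qquad
d_1(Y)=\sum_{i,j}(v_{ij}-\delta_{ij})Y_{ij},$$
is exact. For suitable coactions, it is a resolution of $\C$ by free
Yetter-Drinfeld modules.
\end{theorem}

The theorem is the conjunction of Lemmas \ref{lemm:low}, \ref{lemm:high} and
\ref{lemm:colin}.

\subsection{Exactness}
For a scalar matrix $K$, the definitions and \eqref{eq:rel} give
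\begin{equation}\label{eq:ab}
\alpha(F)=uF^t=\beta(F),\qquad \alpha(Kv)=K^t,\qquad \beta(GvK)=(KG)^t.
\end{equation}
In particular $\alpha(Gv)=G^t=\beta(Gv)$, so $d_2d_3=0$. Next, from
$d_1(Y)=\tr((v^t-I)Y)=\tr((v-I)Y^t)$ we get
\begin{equation}\label{eq:d1}
d_1\alpha(X)=\tr(X)-\tr(u^tX)=\tr(FXG)-\tr(Fu^tXG)=d_1\beta(X).
\end{equation}
So $d_1d_2=0$. Since $\varepsilon d_1=0$ as well, \eqref{eq:res} is a complex.

\begin{lemma}\label{lemm:low}
We have $\im d_1=\Ker\varepsilon$ and $\im d_2=\Ker d_1$.
\end{lemma}

\begin{proof}
The image of $d_1$ contains $d_1(e_{ij})=v_{ij}-\delta_{ij}$ and, by
\eqref{eq:d1}, $d_1\alpha(e_{ij})=\delta_{ij}-u_{ij}$. These elements generate
$\Ker\varepsilon$ as a right ideal, whence the first equality.

Let $N=M_n(H)/\im d_2$, and write $[Y]$ for the class of $Y$. As $T$ is free,
there is a unique linear map $\partial:T\to N$ with
$\partial(ab)=\partial(a)b+\varepsilon(a)\partial(b)$ and
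$$\partial(v_{ij})=[e_{ij}],\qquad
\partial(u_{ij})=-[\alpha(e_{ij})]=-[\beta(e_{ij})].$$
Using the two expressions for $\partial(u_{ij})$ in turn, and then \eqref{eq:ab},
we find
\begin{align*}
\partial(A_{ij})&=\sum_k\partial(u_{ik})v_{jk}+\partial(v_{ji})
 =[-\alpha(e_{ij}v)+e_{ji}]=0,\\
\partial(C_{ij})&=\sum_k\partial(u_{ki})(Gv)_{kj}+\sum_l G_{il}\partial(v_{lj})
 =[-\beta(Gve_{ji})+G^te_{ij}]=0.
\end{align*}
For a relation $r$ and $a,b\in T$ we have
$\partial(arb)=\varepsilon(a)\partial(r)b$. Applying $\partial$ entrywise to
$uB=Au$ and $u^tGD=CFu^t$ therefore gives $\partial(B)=0$ and $G\partial(D)=0$.
So $\partial$ vanishes on the ideal of relations and descends to $H$. Now
$\partial(d_1(Y))=\sum_{i,j}[e_{ij}]Y_{ij}=[Y]$, so $d_1(Y)=0$ implies
$Y\in\im d_2$.
\end{proof}

We come to the main step.

\begin{lemma}\label{lemm:high}
The map $d_3$ is injective, and $\im d_3=\Ker d_2$.
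\end{lemma}

\begin{proof}
If $d_3(a,b)=0$, then $vb=-F^2a$, and the $(1,n)$ entry of this reads
$v_{1n}b=0$. No word in \eqref{eq:forb} begins with $v_{1n}$, so left
multiplication by $v_{1n}$ takes reduced words to reduced words. Hence $b=0$, and
then $a=0$.

Let $X\in\Ker d_2$ and put $Y=\alpha(X)=\beta(X)$. By \eqref{eq:rel},
\begin{equation}\label{eq:four}
uX^t=Y,\qquad u^tX=GY^tF,\qquad vY^t=FXG,\qquad v^tY=X^t.
\end{equation}
Expand the entries of $X$ and $Y$ in reduced words, regard them in this way as
elements of $T$, and form
$$\mu(X)=\sum_{i,j}u_{ij}X_{ij}+\sum_{i,j}v_{ij}Y_{ij}\in T.$$
The summands begin with different letters, so nothing cancels, and
$\mu:\Ker d_2\to T$ is linear and injective. Assume $X\neq0$, and let $m$ be the
leading word of $\mu(X)$, of length $\ell+1$. It is enough to find
$X'\in\im d_3$ such that $\mu(X')$ also has leading word $m$. Indeed, subtracting
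a suitable multiple of $X'$ from $X$ then gives $0$ or lowers $m$, and we
conclude by induction on $m$.

All entries of $X$ and $Y$ have degree at most $\ell$. By \eqref{eq:four}, the
same holds in $H$ for the entries of $uX^t$, $u^tX$, $vY^t$ and $v^tY$.

\emph{Case 1: $m=u_{pq}w$.} The order within a row of $u$ is the same for all
rows, and likewise for columns. So the elements $\sum_k u_{nk}X_{pk}$ and
$\sum_k u_{k1}X_{kq}$ of $T$ have leading words $u_{nq}w$ and $u_{p1}w$, of
length $\ell+1$. Their images in $H$ are entries of $uX^t$ and $u^tX$, so by
\eqref{eq:drop} neither word is reduced. As $w$ is reduced, both begin with a
word from \eqref{eq:forb}. Since $n\neq1$, this word is of type $u_{in}v_{jn}$
for the first, and of type $u_{1i}v_{1j}$ for the second. Hence $q=n$, $p=1$ and
$w=v_{1n}w'$ for some word $w'$.

Take $X'=d_3(0,w')=Gvw'$. Its entries have degree at most $\ell$, and
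$X'_{1n}=\lambda^{-1}w$ by \eqref{eq:row}. The entries of $\alpha(X')=G^tw'$ have
degree less than $\ell$. As $u_{1n}$ is the largest entry of $u$, the leading
word of $\mu(X')$ is $u_{1n}w=m$.

\emph{Case 2: $m=v_{pq}w$.} In the same way, the entries $\sum_k v_{1k}Y_{pk}$ of
$vY^t$ and $\sum_k v_{kn}Y_{kq}$ of $v^tY$ show that $v_{1q}w$ and $v_{pn}w$ are
not reduced. The first must begin with a word of type $v_{i1}u_{j1}$, and the
second with one of type $v_{ni}u_{nj}$. Hence $q=1$, $p=n$ and $w=u_{n1}w'$.

Take $X'=d_3(w',0)=Fw'$, whose entries have degree less than $\ell$. The entries
of $\alpha(X')=uF^tw'$ have degree at most $\ell$, and the $(n,1)$ entry is
$\lambda w$. As $v_{n1}$ is the largest entry of $v$, the leading word of
$\mu(X')$ is $v_{n1}w=m$.
\end{proof}

\subsection{Yetter-Drinfeld structures}
This subsection is needed only for the second part of Theorem \ref{thm:main}. For
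$x\in\{u,v\}$, let $W_x$ be $M_n(\C)$ with the coaction
$$\rho(e_{ij})=\sum_{k,l}e_{kl}\otimes S(x_{ik})x_{lj}.$$
This is $V^*\otimes V$, where $V$ is the comodule with matrix of coefficients
$x$. From left to right, we identify the four free modules in \eqref{eq:res} with
$$\C^2\boxtimes H,\qquad W_u\boxtimes H,\qquad W_v\boxtimes H,\qquad
\C\boxtimes H,$$
where $\C^2$ and $\C$ are trivial comodules.

\begin{lemma}\label{lemm:colin}
All the maps in \eqref{eq:res} are colinear.
\end{lemma}

\begin{proof}
By Section \ref{sec:yd}, it suffices to check this on the free generators. Sums
run over all indices that are not free on the left-hand side. There is nothing to
do for $\varepsilon$. For $d_1$, formula \eqref{eq:yd} gives
$\rho(v_{ij}-\delta_{ij})=\sum(v_{kl}-\delta_{kl})\otimes S(v_{ik})v_{lj}$, as
required.

We have $\alpha(e_{ij})=\sum e_{ki}u_{kj}$. Using \eqref{eq:yd}, then $v^tu=I$
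and $S(u)=v^t$, we get
$$\rho(\alpha(e_{ij}))=\sum e_{ab}u_{cd}\otimes S(v_{ka}u_{kc})v_{bi}u_{dj}
=\sum\alpha(e_{bd})\otimes S(u_{ib})u_{dj}.$$
Put $f_{jk}=G^te_{jk}\in W_v$, so that $\beta(e_{ij})=\sum f_{jk}F_{kl}u_{il}$.
From $GS(v)=u^tG$ we get $\rho(f_{jk})=\sum f_{ab}\otimes u_{aj}v_{bk}$. Using
\eqref{eq:yd}, then $vFu^t=F$, we get
$$\rho(\beta(e_{ij}))=\sum f_{ab}u_{cd}\otimes S(u_{ic})u_{aj}v_{bk}F_{kl}u_{dl}
=\sum\beta(e_{ca})\otimes S(u_{ic})u_{aj}.$$
Thus $\alpha$, $\beta$ and $d_2$ are colinear.

For $d_3$, we must see that $F$ and $Gv$ are coinvariant in $W_u\boxtimes H$. In
$W_u$ and $W_v$ respectively, we have
$$\rho(F)=\sum e_{kl}\otimes(vFu^t)_{kl}=F\otimes1,\qquad
\rho(G^t)=\sum\rho(f_{jj})=\sum f_{ab}\otimes(uv^t)_{ab}=G^t\otimes 1.$$
Finally $\alpha$ is colinear and injective ($u$ being invertible), and
$\alpha(Gv)=G^t$. So $Gv$ is coinvariant too.
\end{proof}

\subsection{Application to the cohomological dimensions: proof of Theorem
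\ref{thm:main}}
By Theorem \ref{thm:res}, the sequence \eqref{eq:res} is a projective resolution
of $\C$ in the category of $H$-modules. If $F$ is generic, then $H$ is
cosemisimple, and by Section \ref{sec:yd} it is also a projective resolution in
$\yd_H^H$. In either category it follows that $\ext^k(\C,-)=0$ for $k>3$.

In either category, moreover, the identity of $H\oplus H$ defines a class in
$\ext^3(\C,H\oplus H)$. If this class vanishes, there is an $H$-linear map
$r:M_n(H)\to H\oplus H$ with $rd_3={\rm id}$. Now the scalar matrices $v=F^2$ and
$u^t=G^2$ satisfy \eqref{eq:rel}, so they define an algebra map $\chi:H\to\C$.
All entries of $d_3(1,-1)=F-Gv$ lie in the ideal $\Ker\chi$, hence so do both
coordinates of
$$(1,-1)=r(F-Gv)=\sum_{i,j}r(e_{ij})(F-Gv)_{ij}.$$
This is absurd. The class is therefore non-zero, and \eqref{eq:cd} gives both
assertions. \qed

\begin{remark}
The first part of Theorem \ref{thm:main} includes the matrices that are not
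normalizable, such as ${\rm diag}(1,1,-2)$. These lie outside the results of
\cite{bi18,bi22,bfgkt} recalled in the introduction.
\end{remark}

\end{document}
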